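\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Zo}{\mathring{\mathcal{Z}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{{\rm p}}
\newcommand{\ii}{{\rm i}}
\newcommand{\z}{\langle z\rangle}
\newcommand{\bz}{{\bar z}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{On the spatial asymptotics of the 2d Euler equation\\ at large and at complex times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sultan and Topalov proved that the 2d Euler equation is globally well-posed in spaces of $W^{m,p}$ vector fields with an expansion at infinity when $m>3+2/p$, and that the coefficients of the expansion are holomorphic near the time axis. We prove this for $m>1+2/p$, which is the exact range for expansions of order at least three, and with an explicit domain of holomorphy. For generic data the radius of convergence of the multipole coefficients is, at every time, at most the reciprocal of the maximal strain. In particular, they are {\em not} entire. We also answer the question of Sultan and Topalov about large times: the expansion is valid outside a linearly growing disk, with polynomial bounds whose exponents are optimal.
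\end{abstract}

\section{Introduction}
This paper is concerned with the way the far field of a plane ideal flow depends on time. We write the velocity as a complex valued function $u$ of $z\in\C$ and put $u\cdot\nabla:=u\partial_z+\bar u\partial_\bz$. The Euler equation then reads
\begin{equation}\label{eq:euler}
u_t+u\cdot\nabla u=-2\p_\bz,\qquad \mathop{\rm div}u=u_z+\bar u_\bz=0,\qquad u|_{t=0}=u_0,
\end{equation}
with real pressure $\p$. The purely imaginary function $\omega:=u_z$ is a constant multiple of the curl, and we call it the vorticity. The largest eigenvalue of the rate of strain tensor is $|u_\bz|$.

Fix $1<p<\infty$ and a smooth real function $\chi$ that vanishes for $|z|\le1$ and equals one for $|z|\ge2$. Let $\z:=(1+|z|^2)^{1/2}$. For an integer $m\ge0$ let $V^m_\beta$ be the weighted Sobolev space with norm
\[
\|f\|_{V^m_\beta}:=\sum_{|\alpha|\le m}\big\|\z^{\beta+|\alpha|-2/p}\partial^\alpha f\big\|_{L^p}.
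\]
If $m>2/p$, its elements are $o(|z|^{-\beta})$ at infinity. For $m>2/p$ and $\beta>0$ let $\ZZ^m_\beta$ consist of the functions
\begin{equation}\label{eq:expansion}
u=\sum_{k+l\le\beta}a_{kl}\,e_{kl}+f,\qquad e_{kl}:=\frac{\chi}{z^k\bz^l}\quad(k,l\ge0),\qquad a_{kl}\in\C,\quad f\in V^m_\beta,
\end{equation}
with norm $\sum|a_{kl}|+\|f\|_{V^m_\beta}$, and let $\Zo^m_\beta$ be the real subspace of divergence free elements. For non-integer $\beta$ this is the space $\ZZ^{m,p}_N$ of Sultan and Topalov \cite{ST}, with $N=\lfloor\beta\rfloor$ and $\gamma_N=\beta-2/p$. A {\em solution} on an interval $I$ is a curve $u\in C(I,\Zo^m_\beta)\cap C^1(I,\ZZ^{m-1}_\beta)$ that satisfies \eqref{eq:euler} with $\nabla\p(t)$ vanishing at infinity.

The main theorem of \cite{ST} states that for $m>3+2/p$ and non-integer $\beta$ the equation is globally well-posed in $\Zo^m_\beta$, and that the coefficients $a_{kl}(t)$ are holomorphic in some neighborhood of $[0,\infty)$. Global well-posedness was extended to integer $\beta$ in \cite[Appendix D]{MT2}. Three questions remain, the last of which is raised in the Introduction of \cite{ST}.

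\begin{itemize}
\item[1)] For which $m$ is the theorem true?
\item[2)] How far into the complex plane do the coefficients extend?
\item[3)] How well does the expansion approximate the solution as $t\to\infty$?
\end{itemize}

Our first result addresses all three. Put $\beta_0:=\min(\beta,1/2)$, and agree that $a_{01}=0$ if $\beta<1$. The coefficients $a_{00}$ and $a_{01}$, which are the velocity at infinity and a multiple of the circulation, do not depend on time.

\begin{theorem}\label{th:main}
Assume that $m>1+2/p$ and $\beta>0$, and let $u_0\in\Zo^m_\beta$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:euler} has a unique solution on $\R$. Its pressure can be chosen in $\ZZ^{m+1}_\beta$, vanishing at infinity. For each compact interval $I$ the map $u_0\mapsto u\in C(I,\ZZ^m_\beta)\cap C^1(I,\ZZ^{m-1}_\beta)$ is continuous and bounded on bounded sets.
\item[(ii)] For $u_0\ne0$ all coefficients $a_{kl}(t)$ extend holomorphically to the domain
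\begin{equation}\label{eq:domain}
\big\{t\in\C\,\big|\,|\mathop{\rm Im}t|<\tau\,e^{-|\mathop{\rm Re}t|/\tau}\big\},\qquad \tau:=c/\|u_0\|_{\ZZ^m_{\beta_0}},
\end{equation}
where $c>0$ depends only on $m$, $p$ and $\beta_0$.
\item[(iii)] Let $\kappa:=1$ if $a_{00}a_{01}\ne0$ and $\kappa:=2$ otherwise. There are constants $K\ge2$ and $C$, depending only on $m,p,\beta$ and an upper bound for $\|u_0\|_{\ZZ^m_\beta}$, such that for all $t\in\R$, with $T:=1+|t|$,
\begin{equation}\label{eq:long}
|a_{kl}(t)|\le C\,T^{(k+l-\kappa)_+},\qquad \|f(t)\|_{V^m_\beta(|z|>KT)}\le C\,T^{(\beta-\kappa)_+}.
\end{equation}
In particular, for $|\alpha|<m-2/p$ and $|z|>K(1+|t|)$,
\begin{equation}\label{eq:pointwise}
\Big|\partial^\alpha\Big(u(t)-\sum_{k+l\le\beta}\frac{a_{kl}(t)}{z^k\bz^l}\Big)\Big|\le C\,\frac{(1+|t|)^{(\beta-\kappa)_+}}{|z|^{\beta+|\alpha|}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
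The domain \eqref{eq:domain} does not shrink as $\beta$ increases. So if $u_0$ has an expansion of infinite order, as in \cite[Theorem 1.2]{ST}, all of its coefficients are holomorphic in one domain.
\end{remark}

The exponents in (iii) cannot be lowered, and the excluded disk has to grow linearly.

\begin{proposition}\label{prop:sharp}
Let $m>1+2/p$, $\kappa\in\{1,2\}$ and $\beta\ge\kappa$. There is a solution with this value of $\kappa$ such that, as $t\to\infty$, $|a_{0k}(t)|\asymp t^{k-\kappa}$ for $\kappa\le k\le\beta$ and $\|f(t)\|_{V^m_\beta(|z|>KT)}\ge c_Kt^{\beta-\kappa}$ for every $K>0$, with $c_K>0$. For this solution \eqref{eq:pointwise} fails if $K>0$ is small.
\end{proposition}

We turn to the second question. For real $t$ let $\rho_{kl}(t)$ be the radius of convergence of the Taylor series of $a_{kl}$ at $t$. Let $[\,\cdot\,]_\nu$ be the H\"older seminorm with exponent $\nu:=\frac12\min(1,m-1-2/p)$, and put
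\[
M:=\|\omega\|_{L^2}+\|\omega\|_{L^\infty},\qquad \Lambda(u):=M\log\big(e+[\omega]_\nu/M\big),
\]
with $\Lambda(u):=0$ if $\omega=0$. The number $M$ is conserved.

\begin{theorem}\label{th:radius}
Assume that $m>1+2/p$.
\begin{itemize}
\item[(i)] Every solution satisfies $\rho_{kl}(t)\ge c/\Lambda(u(t))$, with $c=c(m,p,\beta_0)>0$.
\item[(ii)] If $\beta\ge3$, there is a residual set $\mathcal N\subseteq\Zo^m_\beta$ of non-constant fields such that for all $u_0\in\mathcal N$, all $3\le k\le\beta$ and all $t\in\R$,
\begin{equation}\label{eq:upper}
\rho_{0k}(t)\le 1/\|u_\bz(t)\|_{L^\infty}.
\end{equation}
\end{itemize}
\end{theorem}

Thus a single coefficient, observed at infinity, generically bounds the strain at every point of the fluid.

\begin{corollary}\label{coro:radius}
Assume that $m>1+2/p$ and $3\le k\le\beta$.
\begin{itemize}
\item[(i)] If $u_0\in\mathcal N$, then $\sup_{t\in\R}\rho_{0k}(t)<\infty$. In particular, $a_{0k}$ is not entire.
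\item[(ii)] If $u_0\in\mathcal N$, then
\[
\limsup_{t\to\infty}\frac1t\log\frac1{\rho_{0k}(t)}=\limsup_{t\to\infty}\frac1t\log\log\big(e+[\omega(t)]_\nu\big).
\]
\item[(iii)] The logarithm in Theorem \ref{th:radius} (i) is sharp: for some constant $C$ there are data with $M\le C$, with $\Lambda(u_0)$ arbitrarily large, and with $\rho_{0k}(0)\le C/\Lambda(u_0)$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not prove that the exponential narrowing in \eqref{eq:domain} actually occurs. By item (ii), for data in $\mathcal N$ it occurs exactly when the H\"older norm of the vorticity grows double exponentially along a sequence of times. Such growth takes place in a disk \cite{KS}. For bounded velocities in the plane it is an open problem, see \cite{CZ}.
\end{remark}

Finally, the range of $m$ in Theorem \ref{th:main} cannot be enlarged.

\begin{theorem}\label{th:threshold}
Assume that $2/p<m\le1+2/p$ and $\beta\ge3$. There is a divergence free $u_0\in V^m_\beta$ with bounded vorticity such that no distributional solution $u\in C([0,T],\Zo^m_\beta)$ of \eqref{eq:euler}, with $T>0$ and $a_{00}\equiv0$, has a coefficient $a_{03}$ that is analytic at $t=0$.
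\end{theorem}

\begin{remark}
Here the condition $a_{00}\equiv0$ plays the role of the condition on the pressure (cf.\ Lemma \ref{lem:unique}). The assumption $\beta\ge3$ is needed because the coefficients with $k+l\le2$ are affine in $t$ \cite[Proposition 1.1]{ST}. For failure of well-posedness itself below the threshold, see \cite{BL} when $m=p=2$ and \cite{Choi} when $m=1$.
\end{remark}

\medskip

\noindent{\em Related work.} The closest results are \cite{ST} and \cite{MT2}, and we use the theory of the Cauchy operator from \cite{ST}. Asymptotic spaces were brought to the Euler equation by McOwen and Topalov \cite{MT1}, who expected $m>1+d/p$ to suffice for their groups of diffeomorphisms of $\R^d$. For the analyticity of particle trajectories see \cite{Serfati,CVW}. Our construction of solutions follows Zheligovsky and Frisch \cite{ZF}, who expand the flow in powers of $t$ by means of Cauchy's invariants; the complex form of these invariants appears in \cite{AY}. The large time analysis uses the symmetrization of Delort \cite{Delort}, and rescaled vorticity at large times was studied in \cite{ILN}. Latocca and Zodji \cite{LZ} recently showed by a Baire category argument that trajectories of Yudovich flows on the torus are generically not analytic. We also use Baire's theorem and, as they do, fields with large strain in the spirit of \cite{BC}. The main new step is Proposition \ref{prop:key}, which extracts the pointwise strain from an asymptotic coefficient. It uses short wave perturbations, a device familiar from stability theory \cite{FV,LH}.

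\medskip

\noindent{\em Organization of the paper.} Sections \ref{sec:spaces} and \ref{sec:cauchy} contain the estimates for compositions and for the Cauchy operator. In Section \ref{sec:existence} we prove Theorem \ref{th:main} (i), (ii) and Theorem \ref{th:radius} (i). Large times are treated in Section \ref{sec:long}, and complex singularities in Section \ref{sec:singular}. Three technical lemmas are placed in the Appendix. Except in Lemma \ref{lem:V}, Proposition \ref{prop:cauchy} and the proof of Theorem \ref{th:threshold}, we assume that $m>1+2/p$.

\section{Asymptotic spaces and changes of variables}\label{sec:spaces}
In this section we show that $\ZZ^m_\beta$ is stable under the changes of variables used below. We write $D_r:=\{|z|<r\}$, and $|df|=|f_z|+|f_\bz|$ is the operator norm of the differential. By scaling,
\begin{equation}\label{eq:dyadic}
\|f\|_{V^\ell_\sigma}^p\asymp\|f\|^p_{W^{\ell,p}(D_2)}+\sum_{j\ge0}2^{j\sigma p}\|f(2^j\cdot)\|^p_{W^{\ell,p}(1<|z|<4)}.
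\end{equation}
Applying the Sobolev and Moser inequalities to each term gives the following lemma.

\begin{lemma}\label{lem:V}
Let $\ell>2/p$ and $\sigma,\sigma'\ge0$.
\begin{itemize}
\item[(i)] If $0<\gamma<\min(1,\ell-2/p)$, then $\|\z^\sigma f\|_{L^\infty}+[f]_\gamma\le C\|f\|_{V^\ell_\sigma}$.
\item[(ii)] $\|fg\|_{V^k_{\sigma+\sigma'}}\le C\|f\|_{V^\ell_\sigma}\|g\|_{V^k_{\sigma'}}$ for $0\le k\le\ell$.
\item[(iii)] $\|fg\|_{V^\ell_\sigma}\le C\big(\|f\|_{L^\infty}\|g\|_{V^\ell_\sigma}+\|g\|_{L^\infty}\|f\|_{V^\ell_\sigma}\big)$.
\item[(iv)] If $F$ is smooth and $F(0)=0$, then $f\mapsto F(f)$ is Lipschitz on bounded subsets of $V^\ell_0$.
\end{itemize}
\end{lemma}

The function $e_{kl}$ lies in $V^\ell_\sigma$ exactly when $k+l>\sigma$, and multiplication by it maps $V^\ell_\sigma$ into $V^\ell_{\sigma+k+l}$. Hence the spaces $\ZZ^\ell_\beta$ decrease with $\beta$. For $\ell>2/p$ they are Banach algebras in which $V^\ell_\beta$ is an ideal, and the coefficients multiply as those of formal series. First order derivatives map $\ZZ^m_\beta$ into $\ZZ^{m-1}_{\beta+1}\cap V^{m-1}_{1+\sigma}$ for $0\le\sigma<\min(1,\beta)$, and in particular into $L^2$.

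\begin{proposition}\label{prop:composition}
Let $\mathcal O:=\{\xi\in\ZZ^m_\beta\,|\,\|d\xi\|_{L^\infty}\le1/2\}$. The two maps
\[
(g,\xi)\mapsto g\circ(\id+\xi)^{\pm1},\qquad\ZZ^m_\beta\times\mathcal O\to\ZZ^m_\beta,
\]
are continuous and bounded on bounded sets. The coefficients of the image are polynomials in the coefficients of $g$, $\xi$ and $\bar\xi$. The norm on $\ZZ^m_\beta$ of the translation by $h\in\C$ grows at most polynomially in $|h|$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:composition}]
The map $\varphi:=\id+\xi$ is a $C^1$-diffeomorphism with bounded displacement, and $\varphi^{\pm1}$ have Lipschitz constant at most $2$. We first claim that $(g,\xi)\mapsto g\circ\varphi^{\pm1}$ is continuous and bounded on bounded sets from $V^k_\sigma\times\mathcal O$ to $V^k_\sigma$, for $0\le k\le m$ and $\sigma\ge0$. For $k=0$ boundedness follows by a change of variables. Continuity follows from the density of $C_c^\infty$ and the inequality $\|\varphi_1^{\pm1}-\varphi_2^{\pm1}\|_{L^\infty}\le2\|\xi_1-\xi_2\|_{L^\infty}$. For the induction step in $k$ we use
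\[
d(g\circ\varphi)=(dg\circ\varphi)\,d\varphi,\qquad d(g\circ\varphi^{-1})=\big(dg\,(d\varphi)^{-1}\big)\circ\varphi^{-1}
\]
and Lemma \ref{lem:V} (ii). It applies because, by Lemma \ref{lem:V} (iv), the maps $\xi\mapsto(d\varphi)^{\pm1}-I\in V^{m-1}_0$ are Lipschitz on bounded subsets of $\mathcal O$.

Now let $g=e_{kl}$ and $N=\lfloor\beta\rfloor$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
g\circ\varphi=\sum_{i+j\le N}\frac{\xi^i\bar\xi^j}{i!j!}\,\partial_z^i\partial_\bz^jg+(N+1)\sum_{i+j=N+1}\frac{\xi^i\bar\xi^j}{i!j!}\int_0^1(1-s)^N(\partial_z^i\partial_\bz^jg)\circ(\id+s\xi)\,ds.
\end{equation}
The derivatives of order $N+1$ lie in $V^m_\beta$, hence so does the second sum. The first sum lies in the algebra $\ZZ^m_\beta$, and its terms with $i+j\ge1$ contain only monomials of degree greater than $k+l$. This proves the statement for $g\circ\varphi$. It also shows that composition with $\varphi$ acts on the coefficients by a unipotent matrix whose entries are polynomials in the coefficients of $\xi$ and $\bar\xi$. The inverse matrix has the same property. Given $g\in\ZZ^m_\beta$, it produces a linear combination $P$ of the $e_{kl}$ with $g-P\circ\varphi\in V^m_\beta$. Then $g\circ\varphi^{-1}=P+(g-P\circ\varphi)\circ\varphi^{-1}$, and the claim applies to the last term. The statement about translations follows from \eqref{eq:taylor} with $\xi=h$ and from $\langle z+h\rangle\le2\z\langle h\rangle$.
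\end{proof}

\section{The Cauchy operator and the Jacobian bracket}\label{sec:cauchy}
We denote by $\partial_z^{-1}g$ the solution of $f_z=g$ that vanishes at infinity. It is unique by Liouville's theorem. If $g=O(\z^{-1-\sigma})$ with $\sigma>0$, it equals $\K*g$, where $\K:=1/(\pi\bz)$. We quote the following result, which also holds with $z$ and $\bz$ interchanged.

\begin{proposition}[{\cite[Proposition 3.3]{ST}}]\label{prop:cauchy}
Let $m>2/p$ and let $\sigma>0$ be non-integer. Then $\partial_z^{-1}:V^{m-1}_{\sigma+1}\to\ZZ^m_\sigma$ is bounded, and
\[
\partial_z^{-1}g-\frac1\pi\sum_{1\le k<\sigma}\Big(\int g\,\bz^{k-1}\Big)e_{0k}\in V^m_\sigma.
\]
\end{proposition}

Put $\{f,g\}:=f_zg_\bz-f_\bz g_z$ and $B(f,g):=\partial_z^{-1}\{f,g\}$. The operator $B$ gains one order of the expansion and loses no derivative.

\begin{lemma}\label{lem:B}
For every $\beta>0$ the map $B:\ZZ^m_\beta\times\ZZ^m_\beta\to\ZZ^m_{\beta+1}$ is bounded. The expansion of $B(f,g)$ contains only monomials $e_{kl}$ with $l\ge2$, and $\partial_\bz^{-1}B(f,g)\in\ZZ^{m+1}_\beta$. If $\beta<1$, then
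\begin{equation}\label{eq:tame}
\|B(f,g)\|_{\ZZ^m_\beta}\le C\big(\|df\|_{L^\infty}\|g\|_{\ZZ^m_\beta}+\|dg\|_{L^\infty}\|f\|_{\ZZ^m_\beta}\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Choose $0<\sigma<\min(1,\beta)$ so that $\beta+\sigma$ is not an integer, and insert the decompositions \eqref{eq:expansion} of $f$ and $g$ into the bracket. A product involving a remainder lies in $V^{m-1}_{\beta+\sigma+2}$. Every other product has one factor differentiated in $z$ and one in $\bz$. Modulo $C_c^\infty$ it is therefore a multiple of some $e_{kl}$ with $k,l\ge2$, hence of $\partial_ze_{k-1,l}$. Thus $\{f,g\}=\partial_zP+G$, where $P$ is a linear combination of monomials with $k\ge1$, $l\ge2$, and $G\in V^{m-1}_{\beta+\sigma+2}$. Both are bounded bilinear functions of $(f,g)$.

We have $\{f,g\}\,dz\wedge d\bz=d\big((f-f(\infty))\,dg\big)$. Since $(f-f(\infty))\,dg$ and $P$ are $o(1/|z|)$, Stokes' theorem gives $\int G=0$. By Proposition \ref{prop:cauchy}, $B(f,g)=P+\partial_z^{-1}G$ lies in $\ZZ^m_{\beta+\sigma+1}$ and contains only monomials with $l\ge2$. Modulo $C_c^\infty$ these are multiples of $\partial_\bz e_{k,l-1}$, so the conjugate version of Proposition \ref{prop:cauchy} gives $\partial_\bz^{-1}B(f,g)\in\ZZ^{m+1}_{\beta+\sigma}$. If $\beta<1$, then $df,dg\in V^{m-1}_{\beta+1}$, and \eqref{eq:tame} follows from Lemma \ref{lem:V} (iii) and Proposition \ref{prop:cauchy}.
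\end{proof}

\section{Local and global existence in $\ZZ^m_\beta$}\label{sec:existence}
Here we construct the flow as a power series in $t$ and iterate the construction. We begin by eliminating the pressure.

\begin{lemma}\label{lem:unique}
A curve $u\in C(I,\Zo^m_\beta)$ is a solution if and only if $a_{00}$ is constant and $\omega_t+u\cdot\nabla\omega=0$ in distributions. In this case $a_{01}$ is constant,
\begin{equation}\label{eq:E}
u_t=E(u):=-u\cdot\nabla u-B(u,\bar u),
\end{equation}
and one can take $\p=\frac12\partial_\bz^{-1}B(u,\bar u)\in\ZZ^{m+1}_\beta$. A solution is determined by its value at one time.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
By Lemma \ref{lem:B}, $E$ is a bounded quadratic map from $\Zo^m_\beta$ to $\ZZ^{m-1}_\beta\cap V^{m-1}_{1+\sigma}\subseteq L^2$ for small $\sigma>0$. For divergence free $u$ we have $\partial_z(u\cdot\nabla u)=u\cdot\nabla\omega-\{u,\bar u\}$, and therefore $\partial_zE(u)=-u\cdot\nabla\omega$.

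If $u$ is a solution, then $\omega_t+u\cdot\nabla\omega=\{u,\bar u\}-2\p_{z\bz}$. The left side is imaginary and the right side is real, so both vanish. Hence $2\p_\bz=B(u,\bar u)$ and \eqref{eq:E} holds. As $E(u)=o(1/|z|)$, the coefficients $a_{00}$ and $a_{01}$ are constant. Conversely, under the stated conditions $u(t)-u(t_0)-\int_{t_0}^tE(u)\,ds$ is annihilated by $\partial_z$ and vanishes at infinity, so it is zero. The function $\p$ in the statement is real, because its imaginary part is harmonic and vanishes at infinity.

If two solutions $u_1,u_2$ agree at one time, then $w:=u_1-u_2\in C^1(I,L^2)$ by \eqref{eq:E}. Moreover $dw$ and the pressure gradients lie in $L^2$. The usual energy computation gives $|\frac d{dt}\|w\|^2_{L^2}|\le2\|du_2\|_{L^\infty}\|w\|_{L^2}^2$, and so $w=0$.
\end{proof}

\begin{proposition}\label{prop:local}
There is $c_0=c_0(m,p,\beta_0)>0$ such that for $u_0\in\Zo^m_\beta$ and $R\,\Lambda(u_0)\le2c_0$ the solution exists on $(-R,R)$, and its coefficients are holomorphic in $|t|<R$. Its flow is $\varphi=\id+\xi$ with $\xi$ a continuous curve in $\mathcal O$. The flow preserves area, and $\omega\circ\varphi=\omega_0$. For fixed $R$ the map $(t,u_0)\mapsto u(t)\in\ZZ^m_\beta$, $|t|\le R/2$, is continuous and bounded on bounded sets of such data.
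\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We solve $\dot\xi=u_0-B(\dot\xi,\bar\xi)$ by a series $\xi=\sum_{n\ge1}\xi_nt^n$. This amounts to
\begin{equation}\label{eq:recursion}
\xi_1=u_0,\qquad\xi_n=-\sum_{i+j=n}\frac in\,B(\xi_i,\bar\xi_j)\quad(n\ge2),
\end{equation}
so each $\xi_n\in\ZZ^m_\beta$ depends continuously on $u_0$. If $M=0$, then $u_0$ is constant and $\xi_n=0$ for $n\ge2$. Otherwise put $\alpha:=\nu M/\Lambda(u_0)\le\nu$ and use the norm $|\cdot|_\alpha$ of Lemma \ref{lem:besov}. By that lemma,
\[
|\omega_0|_\alpha\le CM\big(e+[\omega_0]_\nu/M\big)^{\alpha/\nu}=CeM,
\]
and the numbers $x_n:=\alpha^{-1}|\partial_z\xi_n|_\alpha R^n$ satisfy
\[
x_1\le Cc_0/\nu,\qquad x_n\le C\sum_{i+j=n}x_ix_j\quad(n\ge2),\qquad\|d\xi_n\|_{L^\infty}R^n\le Cx_n,
\]
with an absolute constant $C$. If $4Cx_1\le1$, induction shows that all partial sums of $\sum x_n$ are at most $2x_1$. Hence $\delta:=\sum\|d\xi_n\|_{L^\infty}R^n\le Cc_0/\nu$, which is at most $1/2$ for small $c_0$.

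Let $S_\sigma:=\sum\|\xi_n\|_{\ZZ^m_\sigma}R^n$. By \eqref{eq:tame}, each partial sum $S$ of $S_{\beta_0}$ satisfies $S\le R\|u_0\|_{\ZZ^m_{\beta_0}}+C\delta S$. We fix $c_0$ so that also $C\delta\le1/2$, and obtain $S_{\beta_0}\le2R\|u_0\|_{\ZZ^m_{\beta_0}}$. No further smallness is needed, since Lemma \ref{lem:B} gives
\[
S_{\min(\sigma+1,\beta)}\le CR\|u_0\|_{\ZZ^m_\beta}+CS_\sigma^2.
\]
After finitely many steps $S_\beta$ is bounded in terms of $R\|u_0\|_{\ZZ^m_\beta}$.

For real $|t|<R$ put $\varphi:=\id+\xi$ and $u:=\dot\xi\circ\varphi^{-1}$. Applying $\partial_z$ to the equation for $\xi$ gives
\begin{equation}\label{eq:invariant}
\{\dot\varphi,\bar\varphi\}=\dot\xi_z+\{\dot\xi,\bar\xi\}=\omega_0.
\end{equation}
Now $\det d\varphi=\{\varphi,\bar\varphi\}$ has time derivative $2\mathop{\rm Re}\{\dot\varphi,\bar\varphi\}=0$, so $\varphi$ preserves area. By the chain rule, $u_z\circ\varphi=\{u\circ\varphi,\bar\varphi\}=\omega_0$. Thus $u$ is divergence free and its vorticity is transported. The value of $u$ at infinity is that of $u_0$. By Proposition \ref{prop:composition} and Lemma \ref{lem:unique}, $u$ is a solution.

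The coefficients of $u$ are polynomials in those of $\sum n\xi_nt^{n-1}$, $\sum\xi_nt^n$ and $\sum\bar\xi_nt^n$, so they are holomorphic in $|t|<R$. The three series converge uniformly for $|t|\le R/2$ and bounded data. Together with Proposition \ref{prop:composition}, this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i), (ii) and of Theorem \ref{th:radius} (i)]
Since $-u(-t)$ is a solution whenever $u(t)$ is, we consider $t\ge0$. Note that $M\le\Lambda(u_0)\le M+[\omega_0]_\nu\le C\|u_0\|_{\ZZ^m_{\beta_0}}$. Choose $A>0$ with $A\ge\Lambda(u_0)$, and put
\[
\tau:=c_0/A,\qquad t_n:=\tau\sum_{j=1}^n1/j\ge\tau\log(n+1).
\]
Suppose that the solution exists on $[0,t_n]$ and that $\Lambda(u(t))\le(n+1)A$ there. Proposition \ref{prop:local} with $R=2\tau/(n+1)$ continues it to $t_{n+1}$. On this step $M$ is conserved and $[\omega]_\nu$ at most doubles, because $\varphi^{-1}$ has Lipschitz constant at most $2$. So $\Lambda$ increases by at most $M\le A$, and the induction continues. Hence the solution is global, and $\Lambda(u(t))\le2Ae^{t/\tau}$.

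One value of $A$ serves for a bounded set of data. Therefore Theorem \ref{th:main} (i) follows from Proposition \ref{prop:local} and Lemma \ref{lem:unique}. By Proposition \ref{prop:local} applied at time $t$, the coefficients are holomorphic in the disk with center $t$ and radius $2c_0/\Lambda(u(t))\ge\tau e^{-|t|/\tau}$. This is Theorem \ref{th:radius} (i). Two such extensions agree where the disks overlap, since they agree on a real interval. Taking $A=C\|u_0\|_{\ZZ^m_{\beta_0}}$ we obtain Theorem \ref{th:main} (ii).
\end{proof}

\section{Approximation at infinity for large time}\label{sec:long}
In this section we prove Theorem \ref{th:main} (iii) and Proposition \ref{prop:sharp}. After space and time are rescaled by $T$, the flow outside a fixed disk is small. The interior, where derivatives may be very large, enters only through the $L^1$ norm of its vorticity.

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
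We may take $t\ge0$. For bounded $T$ the estimates follow from item (i), so we may take $T$ large. Until Step 5 we assume that $a_{00}=0$. Put
\[
b:=\min(\beta,2),\qquad\varepsilon:=T^{-b/2},\qquad\sigma:=b/4,\qquad U(s,y):=u(Ts,Ty)\quad(0\le s\le1).
\]
Then $U$ is a solution. Let $\Omega$ be its vorticity and $\Phi=\id+\xi$ its flow. The flow is a composition of finitely many flows from Proposition \ref{prop:local}. Hence $\dot\xi=U\circ\Phi\in C([0,1],\ZZ^m_\beta)$ and, as in \eqref{eq:invariant},
\begin{equation}\label{eq:invariant2}
\partial_y\dot\xi=\partial_yU_0-\{\dot\xi,\bar\xi\}.
\end{equation}

All constants below depend only on $m,p,\beta$ and a bound for $\|u_0\|_{\ZZ^m_\beta}$. A statement holds {\em far out} if it holds for $|y|>K$ with such a constant $K\ge2$, which will be increased finitely many times. We write ``$G=O(\delta)$ in $X$'' if $G$ agrees far out with an element of $X$ of norm at most $C\delta$. Cauchy's estimates for Laurent series give the following fact.
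\begin{itemize}
\item[$(*)$] If $\partial_yh=0$ and $|h|\le C\delta$ far out, then $h=O(\delta)$ in $\ZZ^{m+1}_\beta$.
\end{itemize}
Since $\omega_0=\partial_zu_0=-\partial_\bz\bar u_0$, the expansion of $\omega_0$ contains only monomials with $k,l\ge2$. Hence $a_{10}=0$ and $|\omega_0|\le C\z^{-1-b}$. By scaling,
\begin{equation}\label{eq:scaling}
\|f(T\cdot)\|_{V^m_\beta(|y|>K)}\asymp T^{-\beta}\|f\|_{V^m_\beta(|z|>KT)}.
\end{equation}
It follows that
\begin{equation}\label{eq:data}
U_0=T^{-1}a_{01}e_{01}+O(\varepsilon^2)=O(\varepsilon)\quad\text{in }\ZZ^m_\beta.
\end{equation}

\smallskip
\noindent{\em Step 1: Lipschitz bounds.} The vorticity is bounded in $L^r\cap L^\infty$ for some $1<r<2$, uniformly in time. So $|u|=|\K*\omega|\le C$, and $|\xi|\le C$. By transport of the vorticity, for every fixed $L$,
\begin{equation}\label{eq:mass}
\int_{D_L}|\Omega|\le\frac1T\int_{D_{(L+C)T}}|\omega_0|\le C_L\varepsilon,\qquad\text{and}\qquad|\Omega|\le C\varepsilon|y|^{-1-\sigma}\ \text{ far out}.
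\end{equation}
Therefore $|U|=|\K*\Omega|\le C\varepsilon|y|^{-\sigma}$ far out. On unit disks far out both $U$ and $\partial_yU$ are bounded by $C\varepsilon$, so $|U(x)-U(y)|\le C\varepsilon|x-y|\log(1/|x-y|)$ far out for $|x-y|\le1/2$. For small $\varepsilon$, integration along trajectories gives $|\Phi^{-1}(x)-\Phi^{-1}(y)|\le|x-y|^{1/2}$ far out for $|x-y|\le1/4$. By \eqref{eq:data}, $\Omega=\Omega_0\circ\Phi^{-1}$ then has $C^{\nu/2}$ norm at most $C\varepsilon$ far out. Schauder's estimate gives $|dU|\le C\varepsilon$ far out, and by Gronwall's inequality
\begin{equation}\label{eq:lipschitz}
|\dot\xi|\le C\varepsilon|y|^{-\sigma},\qquad|d\dot\xi|+|d\xi|\le C\varepsilon\qquad\text{far out}.
\end{equation}

\smallskip
\noindent{\em Step 2: Higher derivatives.} For $|y|\ge1$ and $0<\ell\le|y|/10$ we have
\begin{equation}\label{eq:restriction}
\|g(y+\ell\,\cdot)\|_{W^{m,p}(D_2)}\le C|y|^{-\sigma}\|g\|_{V^m_\sigma}.
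\end{equation}
Indeed, it suffices to check this for the supremum and for the derivatives of order $m$, and there it follows from Lemma \ref{lem:V} (i) and from $m>2/p$. Choose $K$ so that \eqref{eq:data} and \eqref{eq:lipschitz} hold for $|y|>K$. For such $y$ put
\[
\ell(y):=(|y|-K)/10,\qquad q(y):=\sup_s\|\dot\xi(s,y+\ell(y)\,\cdot)\|_{W^{m,p}(D_1)},\qquad Q:=\sup_{|y|>K}|y|^\sigma q(y).
\]
Since $\dot\xi\in C([0,1],V^m_\sigma)$, the number $Q$ is finite by \eqref{eq:restriction}. Fix $y$, write $\ell=\ell(y)$, and let $F$, $G$, $F_0$ be the compositions of $\dot\xi$, $\xi$, $U_0$ with $x\mapsto y+\ell x$. By \eqref{eq:invariant2} and \eqref{eq:lipschitz}, on $D_2$,
\[
\partial_xF=\partial_xF_0-\ell^{-1}\{F,\bar G\},\qquad|dF|+|dG|\le C\varepsilon\ell.
\]
The interior $L^p$ estimate for the Cauchy operator and Moser's inequality now give
\[
\|F\|_{W^{m,p}(D_1)}\le C\big(\|F\|_{L^\infty(D_2)}+\|F_0\|_{W^{m,p}(D_2)}\big)+C\varepsilon\big(\|F\|_{W^{m,p}(D_2)}+\|G\|_{W^{m,p}(D_2)}\big).
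\]
The first bracket is at most $C\varepsilon|y|^{-\sigma}$ by \eqref{eq:data}, \eqref{eq:lipschitz} and \eqref{eq:restriction}. The disk $y+D_{2\ell}$ is covered by a bounded number of disks $y'+D_{\ell(y')}$ centered in it, and for these $\ell(y')\asymp\ell$ and $|y'|\asymp|y|$. Since $G$ is the time integral of $F$, the second bracket is at most $CQ|y|^{-\sigma}$. Thus $Q\le C\varepsilon+C\varepsilon Q$, and $Q\le C\varepsilon$ for small $\varepsilon$. By \eqref{eq:dyadic}, $\dot\xi=O(\varepsilon)$ in $V^m_{\sigma/2}$.

\smallskip
\noindent{\em Step 3: The expansion.} Suppose that $\dot\xi=O(\varepsilon)$ in $\ZZ^m_\gamma$ for some $0<\gamma\le\beta$. With $\theta:=\chi(\cdot/K)$ and $K$ large, $\theta\dot\xi$ and $\theta\xi$ have norm at most $C\varepsilon$ in $\ZZ^m_\gamma$. Put
\[
h:=\dot\xi-U_0+B(\theta\dot\xi,\theta\bar\xi).
\]
The last term is $O(\varepsilon^2)$ in $\ZZ^m_{\gamma+1}$. By \eqref{eq:invariant2}, $\partial_yh=0$ far out. Also $h$ vanishes at infinity, and $h=O(\varepsilon)$ in $\ZZ^{m+1}_\beta$ by $(*)$. Hence $\dot\xi=O(\varepsilon)$ in $\ZZ^m_{\min(\gamma+1,\beta)}$. After finitely many repetitions we can take $\gamma=\beta$, and then
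\[
\dot\xi=W+O(\varepsilon^2)\ \text{ in }\ZZ^m_\beta,\qquad\text{where}\quad W:=T^{-1}a_{01}e_{01}+h=O(\varepsilon)\ \text{ in }\ZZ^{m+1}_\beta.
\]
We apply Proposition \ref{prop:composition} to $\theta\xi$, which lies in $\mathcal O$ for small $\varepsilon$; note that $(\id+\theta\xi)^{\pm1}=\Phi^{\pm1}$ far out. First, $W\circ\Phi-W=\int_0^1dW(y+\lambda\xi)\,\xi\,d\lambda=O(\varepsilon^2)$ in $\ZZ^m_\beta$. Hence $(U-W)\circ\Phi=O(\varepsilon^2)$, and therefore
\begin{equation}\label{eq:U}
U=T^{-1}a_{01}e_{01}+h+O(\varepsilon^2)=U_0+h+O(\varepsilon^2)\quad\text{in }\ZZ^m_\beta.
\end{equation}

\smallskip
\noindent{\em Step 4: The function $h$ is $O(\varepsilon^2)$.} Take $\phi\in C_c^\infty$ equal to one on a disk so large that Step 3 is valid outside it. For $w$ at distance at least one from the support of $\phi$ put $\phi^w(y):=\phi(y)\K(w-y)$. These functions are bounded in $C^2$. As $(1-\phi)h=-\K*(h\,\partial_y\phi)$, we obtain from \eqref{eq:U} that
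\begin{equation}\label{eq:test}
\int(\Omega-\Omega_0)\phi^w=-\int(U-U_0)(y)\,\partial_y\phi(y)\,\K(w-y)\,dy=h(w)+O(\varepsilon^2).
\end{equation}
The time derivative of the left side is $\int\Omega\,d\phi^w(U)$. Choose a fixed disk $D_L$ much larger than the support of $\phi$. On that support $|U-\K*(1_{D_L}\Omega)|\le C\varepsilon$ by \eqref{eq:mass}, so this difference contributes at most $C\varepsilon^2$ to the derivative. Write $\Omega=\ii\,\widetilde\Omega$ with $\widetilde\Omega$ real. Because $\K$ is odd, the remaining contribution equals
\[
\frac\ii2\int_{D_L}\int_{D_L}\widetilde\Omega(x)\,\widetilde\Omega(y)\,\big(d\phi^w(y)-d\phi^w(x)\big)\big(\ii\K(y-x)\big)\,dx\,dy.
\]
The kernel here is bounded, so this is also at most $C\varepsilon^2$ by \eqref{eq:mass}. Thus $|h|\le C\varepsilon^2$ far out by \eqref{eq:test}. By $(*)$, the term $h$ can be dropped from \eqref{eq:U}.

\smallskip
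\noindent{\em Step 5: Conclusion.} For general $a_{00}$ we have $u(t,z)=a_{00}+\tilde u(t,z-a_{00}t)$, where $\tilde u$ is the solution with initial value $u_0-a_{00}$. In the variable $y$ this is a bounded translation. Hence
\[
U=a_{00}+\frac{a_{01}}{T(\bar y-s\,\overline{a_{00}})}+O(T^{-b})\quad\text{in }\ZZ^m_\beta.
\]
If $\kappa=2$, the second term is $T^{-1}a_{01}e_{01}$ far out. If $\kappa=1$, then $b\ge1$ and $U=a_{00}+O(T^{-1})$. At $s=t/T$ the coefficients of $U$ are $T^{-k-l}a_{kl}(t)$, so \eqref{eq:long} follows by \eqref{eq:scaling}. Sobolev's inequality on dyadic annuli gives \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We use traveling waves $u=a_{00}+w(z-ct)$ with $c\ne0$ and $w=\sum_{j\ge\kappa}w_j\bz^{-j}$ near infinity, where $w_\kappa\ne0$. For $\kappa=1$ take $a_{00}=c=1$ and a smooth radial vortex $w$ with compactly supported vorticity and non-zero circulation. For $\kappa=2$ take $a_{00}=0$ and a translating vortex pair whose curl is compactly supported, of class $C^m$, odd with respect to the axis of motion, and of one sign on each side of it. Such pairs are constructed in \cite{SVS}, where on each side the curl is a multiple of an arbitrary power, greater than one, of a truncated stream function. See also \cite[Section 3]{CZ} for a smooth example. For these pairs $w_1=0$ and $w_2=\frac1\pi\int\omega\,\bz\ne0$.

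In both cases $a_{0k}(t)=\sum_{j=\kappa}^k\binom{k-1}{j-1}w_j(\bar ct)^{k-j}$, and the coefficients $a_{kl}$ with $k\ge1$ vanish. As $t\to\infty$,
\[
t^\kappa f(t,ty)\to w_\kappa\sum_{k>\beta}\binom{k-1}{\kappa-1}\frac{\bar c^{\,k-\kappa}}{\bar y^k}\not\equiv0
\]
uniformly for $|y|\ge2|c|$. By \eqref{eq:scaling} this gives the lower bound for $f$. Finally $f(t,ct+z)\to w(z)$, which contradicts \eqref{eq:pointwise} if $K<|c|$.
\end{proof}

\section{Singularities of the asymptotic coefficients}\label{sec:singular}
In this section we prove Theorem \ref{th:radius} (ii) and its consequences. We perturb a solution by two wave packets with opposite wave vectors. Their interaction has low frequency and is visible at infinity, and it depends on the wave vector in a way that records the strain. Throughout, $3\le k\le\beta$ is fixed.

Write plane waves as $\Theta_\zeta:=\exp\big(\ii(\bar\zeta z+\zeta\bz)\big)$ with $\zeta\in\C$. A function has {\em bandwidth} $R$ if its Fourier transform is supported in $|\zeta|\le R$. Let $\DD$ be the space of fields of finite bandwidth that lie in $\Zo^{m'}_\beta$ for every $m'$. It is dense in $\Zo^m_\beta$ by Lemma \ref{lem:density}. We use the Schwartz norms $\|g\|_J:=\sum_{|\alpha|\le J}\|\z^J\partial^\alpha g\|_{L^\infty}$, and $\|\cdot\|$ is the norm of $\ZZ^m_\beta$. Let $P_n(u)$ be the $n$-th Taylor coefficient at $t=0$ of $a_{0k}(t)$ for the solution with initial value $u$.

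\begin{proposition}\label{prop:key}
Let $u\in\DD$ and $r,\Gamma>0$. Assume that $|P_n(u+v)|\le\Gamma r^{-n}$ for all $n$ and all divergence free $v$ in a neighborhood of zero in the Schwartz space. Then $r\|u_\bz\|_{L^\infty}\le1$.
\end{proposition}

Before the proof we complexify the equation. The complexification $\DD_\C$ of $\DD$ consists of pairs $v=(v',v'')$ with $\omega(v):=\partial_zv'=-\partial_\bz v''$, and a real field $u$ corresponds to $(u,\bar u)$. Put $v\cdot\nabla:=v'\partial_z+v''\partial_\bz$. The map $E$ in \eqref{eq:E} comes from the symmetric complex bilinear map on $\DD_\C$ given by
\[
E(v,v):=-\big(v\cdot\nabla v'+\partial_z^{-1}\{v',v''\},\ v\cdot\nabla v''+\partial_\bz^{-1}\{v',v''\}\big).
\]
The field $2E(v,w)$ vanishes at infinity and has vorticity $-v\cdot\nabla\omega(w)-w\cdot\nabla\omega(v)$. These two properties determine it. Bandwidths add under $E$. By Lemmas \ref{lem:B} and \ref{lem:bernstein}, for fields of bandwidth $R\ge1$,
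\begin{equation}\label{eq:Ebound}
\|E(v,w)\|\le CR\,\|v\|\,\|w\|.
\end{equation}
For Schwartz fields a comparison of vorticities shows that $2E(v,w)$ equals
\[
\mathcal F(v,w):=\big(\partial_z^{-1}\partial_\bz^2(v''w'')-\partial_z(v'w'),\ \partial_\bz^{-1}\partial_z^2(v'w')-\partial_\bz(v''w'')\big).
\]
This formula defines a divergence free field for arbitrary Schwartz pairs $v,w$. By Proposition \ref{prop:cauchy}, $\|\mathcal F(v,w)\|\le C\|v\|_J\|w\|_J$ for large $J$, and
\begin{equation}\label{eq:stress}
a_{0k}\big(\mathcal F(v,w)'\big)=\frac{(k-1)(k-2)}\pi\int v''w''\,\bz^{k-3}.
\end{equation}
By Theorem \ref{th:main} (i), applied with every $m'$, a solution with initial value $U_0\in\DD$ is smooth in time. Its Taylor coefficients satisfy
\begin{equation}\label{eq:eulerian}
(j+1)U_{j+1}=\sum_{i+l=j}E(U_i,U_l).
\end{equation}
Thus $P_n(U_0)=a_{0k}(U_n')$, and this formula extends $P_n$ to a polynomial of degree $n+1$ on $\DD_\C$.

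\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\mu:=u_\bz$ and $q:=\|\mu\|_{L^\infty}/r$. We may assume that $\mu\ne0$. Fix a non-zero real Schwartz function $\phi$ and a number $b\ge1$ such that $u$ and $\phi$ have bandwidth $b$. Choose $J$ so large that the bound for $\mathcal F$ holds and the neighborhood in the hypothesis contains a ball for $\|\cdot\|_J$. Let $n\ge1$. The constants below depend on all these choices but {\em not} on $n$. Put
\[
R:=3bn,\qquad\phi_+:=\bar\mu^nz^{k-3}\phi,\qquad\phi_-:=\phi.
\]
Then $\phi_\pm$ have bandwidth $(n+1)b$, and $\|\phi_+\|_J\le Cn^J\|\mu\|^n_{L^\infty}$. For $|\zeta|>2R$ let $v_\pm\in\DD_\C$ be the Schwartz fields with vorticities $\Theta_{\pm\zeta}\phi_\pm$. We study
\[
H:=\partial_{s_+}\partial_{s_-}P_{n+1}(u+s_+v_++s_-v_-)\big|_{s_\pm=0}.
\]

\smallskip
\noindent{\em Step 1: Complex wave vectors.} From now on the $U_j$ are given by \eqref{eq:eulerian} with $U_0=(u,\bar u)$, so $U_j$ has bandwidth $(j+1)b$. We differentiate \eqref{eq:eulerian} with respect to the initial value and write $\eta:=\bar\zeta$. By induction on $j\le n$, the derivative of $U_j$ in the direction $v_\pm$ is $\Theta_{\pm\zeta}A_j^\pm$ and has vorticity $\Theta_{\pm\zeta}w_j^\pm$, where $w_0^\pm=\phi_\pm$ and
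\begin{align}
A_j^\pm&=\big((\partial_z\pm\ii\eta)^{-1}w_j^\pm,\ -(\partial_\bz\pm\ii\zeta)^{-1}w_j^\pm\big),\label{eq:A}\\
(j+1)w^\pm_{j+1}&=-\sum_{i+l=j}\Big[\big(U_i\cdot\nabla\pm\ii\eta\,U_i'\pm\ii\zeta\,U_i''\big)w_l^\pm+A_l^\pm\cdot\nabla\omega(U_i)\Big].\label{eq:w}
\end{align}
Here $w_j^\pm$ is a Schwartz function of bandwidth $(n+1+j)b\le R$. The two exponentials cancel in $\mathcal F$. Hence the mixed second derivatives $Y_j$ of $U_j$, $j\le n+1$, have bandwidth $2R$ and satisfy $Y_0=0$ and
\begin{equation}\label{eq:Y}
(j+1)Y_{j+1}=\sum_{i+l=j}\Big[2E(U_i,Y_l)+\mathcal F(A_i^+,A_l^-)\Big],\qquad H=a_{0k}(Y_{n+1}').
\end{equation}
By Lemma \ref{lem:bernstein}, the formulas \eqref{eq:A}--\eqref{eq:Y} make sense for {\em independent} complex $\zeta,\eta$ with $|\zeta|,|\eta|>2R$. They define there a holomorphic function with a Laurent expansion
\[
H(\zeta,\eta)=\sum_{i,j}h_{i,j}\,\zeta^i\eta^j.
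\]

\smallskip
\noindent{\em Step 2: A crude bound.} We claim that
\begin{equation}\label{eq:crude}
|H(\zeta,\eta)|\le C^n\qquad\text{for }|\zeta|=|\eta|=3R.
\end{equation}
By \eqref{eq:Ebound} and \eqref{eq:eulerian}, $\|U_{j+1}\|\le C\sum_{i+l=j}\|U_i\|\|U_l\|$. Comparison with the Catalan numbers gives $\|U_j\|\le C^{j+1}$. By Lemma \ref{lem:bernstein}, a bound of this form also holds for the supremum of the derivatives of $U_j$ up to order $J+2$.

Next, suppose that non-negative numbers $x_j$ satisfy $x_0\le X$ and
\[
(j+1)x_{j+1}\le Cn\sum_{i+l=j}C^ix_l+X,\qquad j\le n,
\]
with $C\ge1$. Then $X_j:=\max\big(X,\max_{l\le j}(2C)^{-l}x_l\big)$ satisfies $X_{j+1}\le\frac{n+1}{j+1}X_j$, and so $x_j\le(2C)^je^{n+1}X$. By \eqref{eq:A}, \eqref{eq:w} and Lemma \ref{lem:bernstein} this argument applies to $x_j=\|w_j^\pm\|_J$, and gives $\|A_j^\pm\|_J\le C^n$ for $j\le n$. By \eqref{eq:Ebound} and \eqref{eq:Y} it then applies to $x_j=\|Y_j\|$, which proves \eqref{eq:crude}.

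\smallskip
\noindent{\em Step 3: One Laurent coefficient.} We claim that $h_{i,j}=0$ for $j>n$, and that
\begin{equation}\label{eq:coefficient}
h_{-n-2,n}=\frac{(k-1)(k-2)}\pi\int|\mu|^{2n}|z|^{2k-6}\phi^2.
\end{equation}
By induction, $w_j^\pm$ and $A_j^\pm$ contain no power of $\eta$ above $\eta^j$. The only term of \eqref{eq:w} that can produce $\eta^{j+1}$ is $\mp\ii\eta\,u\,w_j^\pm$. So the coefficient of $\eta^j$ in $w_j^\pm$ is $(\mp\ii u)^j\phi_\pm/j!$. By \eqref{eq:Y}, $Y_j$ contains no power above $\eta^{j-1}$, and only the terms $\mathcal F$ contribute to the coefficient of $\eta^n$ in $Y_{n+1}$. In view of \eqref{eq:stress}, the coefficient of $\eta^n$ in $H$ equals the coefficient of $\lambda^n$ in the formal series
\[
\frac{(k-1)(k-2)}{\pi(n+1)}\int(\partial_\bz+\ii\zeta)^{-1}\big(e^{-\ii\lambda u}\phi_+\big)\cdot(\partial_\bz-\ii\zeta)^{-1}\big(e^{\ii\lambda u}\phi_-\big)\,\bz^{k-3}.
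\]
As formal series in $\lambda$ and $1/\zeta$,
\[
(\partial_\bz\pm\ii\zeta)^{-1}\big(e^{\mp\ii\lambda u}\phi_\pm\big)=e^{\mp\ii\lambda u}\sum_{l\ge0}(\pm\ii\zeta)^{-l-1}(\pm\ii\lambda\mu-\partial_\bz)^l\phi_\pm.
\]
The exponentials cancel in the product. The power $\zeta^{-n-2}$ comes from the $n+1$ pairs of indices with $l_++l_-=n$, and each pair contributes $\mu^n\phi_+\phi_-$ to the coefficient of $\lambda^n$. This proves \eqref{eq:coefficient}.

\smallskip
\noindent{\em Step 4: Use of the hypothesis.} Recall Markov's inequality: a polynomial $G$ of degree $D$ on an interval of length $\ell$ satisfies $\max|G'|\le2D^2\ell^{-1}\max|G|$. Apply it twice to $s\mapsto P_{n+1}(u+sv)$, where $v\in\DD$ is a real Schwartz field. This bounds the second derivative at $s=0$ by $Cn^4r^{-n}\|v\|_J^2$. By polarization and separation of real and imaginary parts, $|H(\zeta,\bar\zeta)|\le Cn^4r^{-n}\|v_+\|_J\|v_-\|_J$. Since $\|v_\pm\|_J\le C|\zeta|^J\|\phi_\pm\|_J$ and $n\le|\zeta|$, we get, with $L:=3J+4$,
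\begin{equation}\label{eq:real}
|H(\zeta,\bar\zeta)|\le C|\zeta|^Lq^n,\qquad|\zeta|\ge3R.
\end{equation}

It remains to pass from \eqref{eq:real} to a bound for \eqref{eq:coefficient}. For $0<|s|<3/2$ put
\[
g(s):=\frac1{2\pi}\int_0^{2\pi}H\Big(\frac{3R}se^{\ii\theta},\frac{3R}se^{-\ii\theta}\Big)e^{\ii(2n+2)\theta}\,d\theta=\sum_{j\le n}h_{j-2n-2,\,j}\Big(\frac s{3R}\Big)^{2n+2-2j}.
\]
By Step 3, $g$ is holomorphic at $s=0$, and the coefficient of $s^2$ is $(3R)^{-2}h_{-n-2,n}$. By \eqref{eq:crude}, all Taylor coefficients of $g$ are bounded by $C^n$. For real $s$ the two arguments of $H$ are conjugate. So \eqref{eq:real} gives $|s^Lg(s)|\le Cn^Lq^n$ on $[-1,1]$.

Let $G$ be the Taylor polynomial of $s^Lg(s)$ of degree $D=C_1n$. If the integer $C_1\ge L+2$ is large, then $|G-s^Lg|\le C^n2^{-D}\le q^n$ on $[-1/2,1/2]$, and so $|G|\le Cn^Lq^n$ there. Applying Markov's inequality $L+2$ times, we obtain $|h_{-n-2,n}|\le Cn^{3L+6}q^n$. By \eqref{eq:coefficient},
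\[
\Big(\int|\mu|^{2n}|z|^{2k-6}\phi^2\Big)^{1/n}\le\big(Cn^{3L+6}\big)^{1/n}\,\|\mu\|_{L^\infty}/r.
\]
The function $\phi$ is real analytic, hence non-zero almost everywhere. So the left side tends to $\|\mu\|^2_{L^\infty}$ as $n\to\infty$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius} (ii)]
Let $F_{r,\Gamma}$ be the set of $u_0\in\Zo^m_\beta$ for which $a_{0k}|_{[0,r)}$ extends to a holomorphic function on $|t|<r$ bounded by $\Gamma$. It is closed by Theorem \ref{th:main} (i) and Montel's theorem. By Cauchy's estimates, Proposition \ref{prop:key} and the density of $\DD$, its interior does not meet the open set $\{r\|\partial_\bz u_0\|_{L^\infty}>1\}$. If \eqref{eq:upper} fails at $t=0$, then $u_0$ lies in this open set and in $F_{r,\Gamma}$ for some rational $r$ and $\Gamma$. So it lies in the boundary of $F_{r,\Gamma}$, which is nowhere dense. Hence \eqref{eq:upper} holds at $t=0$ on a residual set.

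The maps $u_0\mapsto u(t)$ are homeomorphisms of $\Zo^m_\beta$. Therefore there is a residual set $\mathcal N$, from which we may remove the constants, on which \eqref{eq:upper} holds for all $3\le k\le\beta$ and all rational $t$. It extends to real $t$, because its right side is continuous and $\rho_{0k}(t)\le\rho_{0k}(t')+|t-t'|$.
\end{proof}

For the last two proofs fix a divergence free $w\in C_c^\infty(D_2)$ with $w=\bz$ on $D_1$, obtained by cutting off a stream function. Put $w_j:=2^{-j}w(2^j\cdot)$. Then $\partial_\bz w_j(0)=1$, while the vorticity and the second derivatives of $w_j$ vanish outside the annulus $2^{-j}<|z|<2^{1-j}$.

\begin{proof}[Proof of Corollary \ref{coro:radius}]
Put $S(t):=\|u_\bz(t)\|_{L^\infty}$. By Plancherel's theorem and the Calder\'on--Zygmund inequality,
\[
S(t)\ge\|u_\bz\|_{L^4}^2/\|u_\bz\|_{L^2}\ge c\,\|\omega_0\|_{L^4}^2/\|\omega_0\|_{L^2}>0.
\]
This and \eqref{eq:upper} give (i). The inverse flow has Lipschitz constant at most $\exp\int_0^t(M+S)$. Hence, by Theorem \ref{th:radius},
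\[
S(t)\le1/\rho_{0k}(t)\le C\Lambda(u(t))\le C\Big(\Lambda(u_0)+M\int_0^t(M+S)\Big).
\]
As $S$ is bounded below, the upper exponential growth rate of the right side does not exceed that of $S$. So all four rates agree, which gives (ii). Finally, the field $\sum_{j=1}^nw_j$ has $M\le C$ and $\Lambda\le Cn$, and its strain at the origin is $n$. A nearby $u_0\in\mathcal N$ satisfies $\rho_{0k}(0)\le2/n\le C/\Lambda(u_0)$. Also $\Lambda(u_0)\ge cn$ by Theorem \ref{th:radius} (i). This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Either $m=1$, or $m=2$ and $p\le2$. Let $\mathcal X$ be the closure of the divergence free Schwartz fields in the norm $\|u\|_{V^m_\beta}+\|\z^5u_z\|_{L^\infty}$. By Yudovich's theorem (see \cite[Chapter 8]{MB}), each $u_0\in\mathcal X$ generates a unique weak solution $u=\K*\omega$ with $\omega$ bounded in $L^1\cap L^\infty$. By compactness and uniqueness, $\omega(t)$ depends weakly continuously on $u_0$. The velocity is bounded, so $|\omega(t)|\le C\z^{-5}$ locally uniformly in $(t,u_0)$. Therefore the coefficient
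\[
a_{03}(t)=\frac1\pi\int\omega(t)\,\bz^2
\]
is continuous in $u_0\in\mathcal X$. The sets $F_{r,\Gamma}\subseteq\mathcal X$, defined as above with $k=3$, are thus closed.

The fields $\sum_{j=1}^nw_j/j$ are bounded in $\mathcal X$. For the second derivatives, when $m=2$, this follows from $\sum j^{-p}2^{j(p-2)}<\infty$. Their strain at the origin tends to infinity. Hence each non-empty open subset of $\mathcal X$ contains Schwartz fields with arbitrarily large $\|u_\bz\|_{L^\infty}$, and after a convolution we may take them of finite bandwidth. For Schwartz data the Yudovich solution is the one given by Theorem \ref{th:main} with a larger $m$. So Proposition \ref{prop:key} shows that every $F_{r,\Gamma}$ has empty interior. By Baire's theorem there is $u_0\in\mathcal X$ for which $a_{03}$ is not analytic at $t=0$.

It remains to see that a solution $u$ as in the statement is the Yudovich solution. It is bounded, and $du\in C([0,T],L^2)$ and $\omega\in C([0,T],L^1)$ by \eqref{eq:dyadic} and Sobolev's inequality. The transport equation with a bounded divergence free velocity in $L^1_tW^{1,2}_{loc}$ has a unique solution in $L^\infty_tL^2$, which is bounded if its initial value is \cite{DL}. So $\omega$ is bounded. Since $a_{00}=0$, we have $u=\K*\omega$, and Yudovich's uniqueness theorem applies.
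\end{proof}

\appendix
\section{Appendix: Technical lemmas}
Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks (see \cite[Chapter 2]{BCD}), and put
\[
|f|_\alpha:=\|f\|_{L^2}+\sup_{j\ge-1}2^{j\alpha}\|\Delta_jf\|_{L^\infty}.
\]
The next lemma records how the standard estimates depend on a small exponent $\alpha$.

\begin{lemma}\label{lem:besov}
For $0<\alpha\le\nu\le1/2$ we have, with an absolute constant $C$,
\[
\|f\|_{L^\infty}\le\frac C\alpha|f|_\alpha,\qquad|fg|_\alpha\le\frac C\alpha|f|_\alpha|g|_\alpha,\qquad|f|_\alpha\le\|f\|_{L^2}+C\|f\|_{L^\infty}^{1-\alpha/\nu}\big(\|f\|_{L^\infty}+[f]_\nu\big)^{\alpha/\nu}.
\]
If $df\in L^2$, then $|f_\bz|_\alpha\le C|f_z|_\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:besov}]
The first inequality follows by summing a geometric series. It bounds $\|fg\|_{L^2}$ and, in Bony's decomposition of $fg$, the two paraproducts. The $j$-th block of the remaining term is at most
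\[
C\sum_{l\ge j-4,\ |l-l'|\le1}\|\Delta_lf\|_{L^\infty}\|\Delta_{l'}g\|_{L^\infty}\le C\alpha^{-1}2^{-2j\alpha}|f|_\alpha|g|_\alpha.
\]
This gives the second inequality. The third is the geometric mean of $\|\Delta_jf\|_{L^\infty}\le C\|f\|_{L^\infty}$ and $\|\Delta_jf\|_{L^\infty}\le C2^{-j\nu}(\|f\|_{L^\infty}+[f]_\nu)$. Finally, $f_\bz$ is obtained from $f_z$ by a unimodular multiplier that is homogeneous of degree zero and smooth away from the origin. It is uniformly bounded in $L^\infty$ on the blocks with $j\ge0$, and the block $j=-1$ is controlled by the $L^2$ norm.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $f$ have bandwidth $R\ge1$, let $\partial$ be $\partial_z$ or $\partial_\bz$, and let $|\eta|>2R$. In the norm of $\ZZ^m_\beta$ and in each norm $\|\cdot\|_J$,
\[
\|\partial f\|\le CR\|f\|,\qquad\|(\partial+\ii\eta)^{-1}f\|\le C|\eta|^{-1}\|f\|,
\]
with $C$ independent of $R$ and $\eta$. Here $(\partial+\ii\eta)^{-1}f=\sum_{l\ge0}(\ii\eta)^{-l-1}(-\partial)^lf$, and the series converges.
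\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
Multiply the symbols by a smooth cut-off that equals one near $|\zeta|\le R$ and vanishes for $|\zeta|\ge3R/2$. Then $R^{-1}\partial$ and $\eta(\partial+\ii\eta)^{-1}$ act on $f$ as convolutions with kernels $R^2\psi(Rz)$, where $\psi$ stays in a bounded subset of the Schwartz space. The geometric series for the second kernel converges in that space. In each of our norms translations grow at most polynomially, by Proposition \ref{prop:composition} or by direct inspection. Hence these convolutions are uniformly bounded.
\end{proof}

\begin{lemma}\label{lem:density}
For $\beta\ge1$ the space $\DD$ is dense in $\Zo^m_\beta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:density}]
Write $u=P+f$ as in \eqref{eq:expansion}. For $|z|>2$ the divergence of $P$ is a sum of homogeneous functions of degrees at least $-\beta-1$, and it is $o(|z|^{-\beta-1})$. So it vanishes there, and so does the divergence of $f$. The flux of $f$ through large circles is zero, since $f=o(1/|z|)$. Thus $f=\ii\Psi_\bz$ for $|z|>2$, with $\Psi$ real. For $R>2$ let $\Psi_R$ be the mean of $\Psi$ over $R<|z|<2R$, and put
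\[
u_R:=u-\ii\,\partial_\bz\big(\chi(z/R)(\Psi-\Psi_R)\big).
\]
This field is divergence free and equals $P$ for $|z|>2R$. By Poincar\'e's inequality, $\|u-u_R\|_{V^m_\beta}\le C\|f\|_{V^m_\beta(|z|>R)}\to0$ as $R\to\infty$.

Now convolve $u_R$ with $\lambda^2\psi(\lambda z)$, where $\psi$ is a real Schwartz function of finite bandwidth and integral one. Translations are strongly continuous and polynomially bounded on each $\ZZ^{m'}_\beta$, $m'\ge m$. So the result converges to $u_R$ in $\ZZ^m_\beta$ as $\lambda\to\infty$. It lies in $\DD$, because $P\in\ZZ^{m'}_\beta$ for every $m'$ and $u_R-P$ has compact support.
\end{proof}

\end{document}
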